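\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathbb M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\TV}{\mathrm{TV}}

\title{\bf Sharp Propagation of Chaos for Fractional Diffusions with Singular Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ particles in $\R^d$ be driven by independent rotationally invariant $\alpha$-stable processes, $\alpha\in(1,2)$, and interact in the mean field way through a measurable kernel $K$. We assume that $|K(t,x,y)|\le h(x-y)$ with $h$ in a subcritical Morrey class. This admits all bounded kernels and, for $d\ge2$, all singularities $|x-y|^{-\gamma}$ with $\gamma<\alpha-1$. Let $\mu^{N,k}_t$ be the law of $k$ particles and $\rho_t$ the McKean--Vlasov limit. For independent initial positions with an arbitrary common law, we prove the relative entropy bound
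$$H(\mu^{N,k}_t\,|\,\rho_t^{\otimes k})\le C_T\,\frac{k^2}{N^2},\qquad 1\le k\le N,\ \ t\in[0,T],$$
and show that this order is optimal. Girsanov's theorem, on which the Brownian theory relies, is not available for stable noise. We replace it by an entropy inequality whose constant does not depend on the number of particles. That inequality is deduced from two-sided bounds, a gradient estimate and the (3P)-inequality for the heat kernel of the fractional Laplacian with drift.
\end{abstract}

\section{Introduction}

In \cite{La}, Lacker considered $N$ Brownian particles with a pairwise mean field interaction, for instance a bounded measurable one. He proved that the relative entropy of $k$ particles with respect to $k$ independent copies of the limit process satisfies
\begin{equation}\label{lacker}
H(\mu^{N,k}_t\,|\,\rho_t^{\otimes k})\le C_T\,k^2/N^2,
\end{equation}
and that this order cannot be improved. Earlier entropy arguments, such as \cite{BZ,JW}, give $k/N$. Brownian systems with singular kernels were then studied in \cite{Han,HRZ,SW}, and \eqref{lacker} was extended to interacting diffusion coefficients in \cite{GGP}.

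Less is known when the Brownian motions are replaced by $\alpha$-stable processes. Rates of convergence were obtained in \cite{JMW} for Lipschitz coefficients, and weak rates in \cite{Ca} for H\"older drifts. For singular kernels, \cite{Sa} proves propagation of chaos for planar fractional Keller--Segel systems without a rate, and \cite{HJMRZ} gives rates when the kernel is mollified on an $N$-dependent scale. To the best of our knowledge, \eqref{lacker} has been open for stable noise even for bounded kernels. We prove it here for bounded and for singular kernels.

There are two obstacles. First, the drift of a pure jump process can be read off from its path, so changing the drift destroys absolute continuity on path space. Second, the entropy dissipation of the time marginals controls only $\alpha/2<1$ derivatives, while a measurable drift costs one derivative.

Let $d\ge1$, $\alpha\in(1,2)$ and $N\ge2$. Let $Z,Z^1,Z^2,\dots$ be independent L\'evy processes on $\R^d$ with generator $L=-(-\Delta)^{\alpha/2}$. For a Borel function $K:[0,\infty)\times\R^d\times\R^d\to\R^d$, consider the particle system
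\begin{equation}\label{PS}
\dd X^i_t=\frac1{N-1}\sum_{j\ne i}K(t,X^i_t,X^j_t)\,\dd t+\dd Z^i_t,\qquad 1\le i\le N,
\end{equation}
and the McKean--Vlasov equation
\begin{equation}\label{MV}
\dd Y_t=b_t(Y_t)\,\dd t+\dd Z_t,\qquad b_t(x)=\int K(t,x,y)\rho_t(\dd y),\qquad \rho_t=\Law(Y_t).
\end{equation}
Solutions are understood in the weak sense, with drifts that are almost surely locally integrable in time. We write $\mu^{N,k}_t=\Law(X^1_t,\dots,X^k_t)$. The relative entropy $H(\mu|\eta)$ equals $\int\log\frac{\dd\mu}{\dd\eta}\,\dd\mu$ if $\mu\ll\eta$, and $\infty$ otherwise.

\begin{defn}
For $\gamma\ge0$ and $\kappa>0$, let $\MM_\gamma(\kappa)$ be the class of Borel functions $h\ge0$ on $\R^d$ such that
$$\int_{B(x,r)}h(y)^2\,\dd y\le\kappa^2r^{d-2\gamma},\qquad x\in\R^d,\ r\in(0,1].$$
\end{defn}

Our assumption on the interaction is
\begin{equation}\label{H}
|K(t,x,y)|\le h(x-y)\quad\text{for some }h\in\MM_\gamma(\kappa)\text{ with }\gamma\in[0,\alpha-1).
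\end{equation}
At $\gamma=\alpha-1$ the interaction and the noise have the same scaling. By Proposition \ref{P2} below, under \eqref{H} both \eqref{PS} and \eqref{MV} have weak solutions for every initial law, and their time marginals are unique.

\begin{thm}\label{T1}
Assume \eqref{H}. Let $\rho_0$ be any probability measure on $\R^d$, and let $\mu_0^{N,N}$ be an exchangeable law such that $H(\mu_0^{N,k}|\rho_0^{\otimes k})\le c_0k^2/N^2$ for $1\le k\le N$. Then for every $T>0$ there is a constant $C=C(d,\alpha,\gamma,\kappa,T)$ such that
\begin{equation}\label{main}
H(\mu^{N,k}_t\,|\,\rho_t^{\otimes k})\le C(1+c_0)\frac{k^2}{N^2},\qquad 1\le k\le N,\ t\in[0,T].
\end{equation}
In particular, $\|\mu^{N,k}_t-\rho_t^{\otimes k}\|_{\TV}\le C\sqrt{1+c_0}\;k/N$.
\end{thm}

No density or moment of $\rho_0$ is required, and no condition is placed on the size, sign or divergence of $K$.

The next result is the substitute for Girsanov's theorem. Call a drift $b$ \emph{regular} if $b$ and all its spatial derivatives are bounded and jointly continuous. Let $P_{s,t}$ be the transition operators of $\dd Y_t=b_t(Y_t)\dd t+\dd Z_t$.

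\begin{thm}\label{T2}
Let $\gamma\in[0,\alpha-1)$, and let $b$ be regular with $|b_t|\in\MM_\gamma(\kappa)$ for all $t\in[0,T]$. Let $X=(X^1,\dots,X^k)$ satisfy $\dd X^i_s=B^i_s\,\dd s+\dd Z^i_s$, where $(Z^1,\dots,Z^k)$ is a L\'evy process for the underlying filtration and the $B^i$ are progressively measurable with $\E\int_0^T|B^i_s|\dd s<\infty$. Set
\begin{equation}\label{Ek}
\cE_k(s)=\sum_{i=1}^k\E\,\big|\E[B^i_s-b_s(X^i_s)\,|\,X_s]\big|^2 .
\end{equation}
Then for $0\le r<t\le T$ and every probability measure $\eta$ on $(\R^d)^k$,
\begin{equation}\label{ent}
H\big(\Law(X_t)\,\big|\,\eta P_{r,t}^{\otimes k}\big)\le H\big(\Law(X_r)\,\big|\,\eta\big)+C\int_r^t(t-s)^{1-\frac2\alpha}\,\cE_k(s)\,\dd s,
\end{equation}
where $C$ depends only on $d,\alpha,\gamma,\kappa,T$. In particular, $C$ is independent of $k$ and of the smoothness of $b$.
\end{thm}

The weight in \eqref{ent} is integrable exactly when $\alpha>1$. For $\alpha=2$ it equals one, and \eqref{ent} takes its familiar Brownian form. Our last result shows that Theorem \ref{T1} is sharp in both $k$ and $N$.

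\begin{thm}\label{T3}
Let $K(t,x,y)=-\sin(x_1-y_1)\,e_1$, let $\rho_0$ be uniform on $[0,2\pi]^d$, and let $\mu_0^{N,N}=\rho_0^{\otimes N}$. For every $t>0$ there are $c>0$ and $N_0$ such that
$$H(\mu^{N,k}_t\,|\,\rho_t^{\otimes k})\ge c\,k^2/N^2,\qquad N\ge N_0,\ \ 2\le k\le N.$$
\end{thm}

The starting point of the proofs is the method of Wang and Zhang \cite{WZ}, which builds on Bogdan and Jakubowski \cite{BJ}. They iterate the Duhamel equation in which the gradient falls on the unknown kernel, and close the iteration by the (3P)-inequality. For time-dependent singular drifts this bounds the gradient of the kernel pointwise by the kernel itself. We use (3P) a second time to convert that bound into a comparison between the gradient and the nonlocal entropy dissipation. This comparison can be summed over the particles without loss.

Two further ideas are borrowed. The interpolation $P_{s,\theta}\log P_{\theta,t}$ is familiar from log-Harnack inequalities, see e.g.\ \cite{RW}. Conditioning the drift on $k$ particles and applying the chain rule for entropy is due to \cite{La}. The differential inequalities of \cite{La} are not available here because of the weight in \eqref{ent}. Instead we compare $m$ particles with $2m$ particles, and we treat the singularity of $K$ by a dyadic decomposition in time.

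Section 2 contains the heat kernel estimates and the reduction to smooth kernels. The three theorems are proved in Section 3, and Section 4 lists some models to which they apply.

\section{Some preliminaries}

Fix $T>0$. Unless stated otherwise, $C$ denotes a constant depending only on $d,\alpha,\gamma,\kappa,T$. Let $p(t,\cdot)$ be the density of $Z_t$, $P_t$ its semigroup, and $\nu(z)=c_{d,\alpha}|z|^{-d-\alpha}$ its L\'evy density. We use the following known estimates, see \cite{BJ} and \cite[Section 2]{WZ}:
\begin{gather}
p(t,x)\asymp\frac{t}{(t^{1/\alpha}+|x|)^{d+\alpha}},\qquad |\nabla p(t,x)|\le Ct^{-\frac1\alpha}p(t,x),\label{free}\\
p(s,x)\,p(t,y)\le C\,p(s+t,x+y)\,\big(p(s,x)+p(t,y)\big).\label{3P}
\end{gather}
The second line is the (3P)-inequality. Summing \eqref{free} over dyadic annuli gives
\begin{equation}\label{mor}
\|P_th\|_\infty^2\le\|P_th^2\|_\infty\le Ct^{-\frac{2\gamma}\alpha},\qquad h\in\MM_\gamma(\kappa),\ t\in(0,2T].
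\end{equation}
We also use the singular Gronwall lemma \cite[Lemma 7.1.1]{He}. If $a,a'\in[0,1)$ and $w\ge0$ is integrable on $(0,T)$, then
\begin{equation}\label{Gr}
w(t)\le At^{-a}+C\int_0^t(t-s)^{-a'}w(s)\,\dd s\ \text{ on }(0,T]\quad\Longrightarrow\quad w(t)\le C'At^{-a},
\end{equation}
where $C'$ depends only on $a,a',C,T$.

The first proposition is a case of \cite[Theorem 1.1]{WZ}. We recall the proof, since the dependence of the constant matters.

\begin{prp}\label{P1}
Let $b$ be as in Theorem \ref{T2}. Then $P_{s,t}$ has a density $p^b$ such that, for $0\le s<t\le T$,
\begin{equation}\label{hk}
\begin{split}
&C^{-1}p(t-s,x-y)\le p^b(s,x;t,y)\le Cp(t-s,x-y),\\
&|\nabla_xp^b(s,x;t,y)|\le C(t-s)^{-\frac1\alpha}p(t-s,x-y).
\end{split}
\end{equation}
\end{prp}

\begin{proof}
Let $\Theta_0(s,x;t,y)=p(t-s,x-y)$ and
$$\Theta_{n+1}(s,x;t,y)=\int_s^t\!\!\int p(r-s,x-z)\,b_r(z)\cdot\nabla_z\Theta_n(r,z;t,y)\,\dd z\,\dd r .$$
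By \eqref{3P} and \eqref{mor},
$$\int p(r-s,x-z)|b_r(z)|\,p(t-r,z-y)\,\dd z\le Cp(t-s,x-y)\big\{(r-s)^{-\frac\gamma\alpha}+(t-r)^{-\frac\gamma\alpha}\big\}.$$
Since $1+\gamma<\alpha$, induction and \eqref{free} give
$$|\Theta_n|+(t-s)^{\frac1\alpha}|\nabla_x\Theta_n|\le C\big\{C(t-s)^{\frac{\alpha-1-\gamma}\alpha}\big\}^n\,p(t-s,x-y).$$
Hence there is $t_0=t_0(d,\alpha,\gamma,\kappa,T)>0$ such that, for $t-s\le t_0$, the series $\sum_n\Theta_n$ converges together with its gradient and $\sum_{n\ge1}|\Theta_n|\le\Theta_0/2$.

For $\varphi\in C_b^\infty$, both $P_{s,t}\varphi$ and $\int\sum_n\Theta_n(s,\cdot;t,y)\varphi(y)\dd y$ solve
\begin{equation}\label{duh}
u_s=P_{t-s}\varphi+\int_s^tP_{r-s}(b_r\cdot\nabla u_r)\,\dd r .
\end{equation}
They coincide, by \eqref{Gr} applied to the gradient of their difference. This proves \eqref{hk} for $t-s\le t_0$, and the Chapman--Kolmogorov equation extends it to $t-s\le T$.
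\end{proof}

Next we reduce the problem to smooth kernels. Extend $K$ by zero to $t<0$, and let $K^m$ be the convolution of $K1_{\{|K|\le m\}}$ with a product mollifier of width $1/m$ in $(t,x,y)$. Then $K^m\in C_b^\infty$ and $|K^m(t,x,y)|\le h_m(x-y)$, where $h_m\in C_b^\infty$ is a mollification of $h$. By Jensen's inequality, $h_m\in\MM_\gamma(\kappa)$. Passing to a subsequence, we may assume that $K^m(t,\cdot)\to K(t,\cdot)$ in $L^1_{loc}$ for a.e.\ $t$. For the bounded Lipschitz kernel $K^m$, equations \eqref{PS} and \eqref{MV} are classically well posed.

\begin{prp}\label{P2}
Assume \eqref{H}. For any initial laws, \eqref{PS} and \eqref{MV} have weak solutions. The time marginals of any weak solution are the limits in total variation, as $m\to\infty$, of those for the kernel $K^m$ with the same initial law.
\end{prp}

\begin{proof}
In this proof constants may depend on $N$, and $n\le N$. Call a Borel function $g$ on $[0,T]\times(\R^d)^n$ \emph{admissible} if $\|P_r^{\otimes n}|g_t|^2\|_\infty\le Cr^{-2\gamma/\alpha}$ for all $t$ and all $r\in(0,T]$. Note that $P_r^{\otimes N}[h^2(x_i-x_j)]=P_{2r}h^2(x_i-x_j)$. So by \eqref{mor}, the drifts of \eqref{PS} and \eqref{MV}, for $K$ and for all $K^m$, are admissible with a common constant.

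(a) \emph{A priori bounds.} Let $X$ be an $n$-particle process with independent stable noises and adapted drift $B$. Let $g\ge0$ satisfy $\|P_r^{\otimes n}g\|_\infty\le Mr^{-\sigma/\alpha}$ with $\sigma\ge0$. It\^o's formula for $P_{t-s}^{\otimes n}g(X_s)$, extended to Borel $g$ by a monotone class argument, gives together with \eqref{free}
\begin{equation}\label{kry}
\E g(X_t)\le Mt^{-\frac\sigma\alpha}+CM\int_0^t(t-s)^{-\frac{1+\sigma}\alpha}\,\E|B_s|\,\dd s .
\end{equation}
Now let $B_t=\beta_t(X_t)$ with $\beta$ admissible. Switch the drift off when $\int_0^t|B_s|\dd s$ reaches $R$, apply \eqref{kry} with $g=|\beta_t|$, use \eqref{Gr}, and let $R\to\infty$. This gives $\E|B_t|\le Ct^{-\gamma/\alpha}$.

Choose $q\in(1,2]$ and $\varepsilon\in(0,1)$ with $q\gamma<\alpha-1$ and $\varepsilon nd<\alpha-1$. Inserting the last bound into \eqref{kry}, we obtain for admissible $g$ and Borel sets $S$
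\begin{equation}\label{ui}
\E|g_t(X_t)|^q\le Ct^{-\frac{q\gamma}\alpha},\qquad \PP(X_t\in S)\le Ct^{-\frac{\varepsilon nd}\alpha}|S|^\varepsilon .
\end{equation}
For a fixed initial law, the laws of $X_t$ are also tight, uniformly in $\beta$. Suppose that the functions $g^m$ are admissible with a common constant and $g^m_s\to0$ in $L^1_{loc}$ for a.e.\ $s$. Then H\"older's inequality, \eqref{ui} and dominated convergence yield
\begin{equation}\label{conv}
\int_0^t(t-s)^{-\frac1\alpha}\,\E|g^m_s(X_s)|\,\dd s\to0,\qquad\text{uniformly over all such }X.
\end{equation}

(b) \emph{Stability.} Let $X'$ have the same initial law as $X$ and a regular admissible drift $\beta'$. Let $u$ solve the analogue of \eqref{duh} on $(\R^d)^n$ with drift $\beta'$. By \eqref{free} and \eqref{Gr}, $\|\nabla u_s\|_\infty\le C(t-s)^{-1/\alpha}\|\varphi\|_\infty$. It\^o's formula for $u_s(X_s)$ then gives
\begin{equation}\label{stab}
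\|\Law(X_t)-\Law(X'_t)\|_{\TV}\le C\int_0^t(t-s)^{-\frac1\alpha}\,\E|\beta_s-\beta'_s|(X_s)\,\dd s .
\end{equation}
For \eqref{PS}, \eqref{conv} and \eqref{stab} show that the marginals for $K^m$ form a Cauchy sequence, and that they converge to the marginals of any weak solution for $K$.

For \eqref{MV}, let $\rho^m$ correspond to $K^m$, and let $\rho'$ correspond to a solution with kernel $K'$, where $K'=K$ or $K'=K^l$. Put $D(t)=\|\rho'_t-\rho^m_t\|_{\TV}$. By \eqref{stab}, and by \eqref{ui} with $g=h_m(\cdot-y)$,
$$D(t)\le C\int_0^t(t-s)^{-\frac1\alpha}\Big\{\iint|K'-K^m|(s,\cdot)\,\dd\rho'_s\,\dd\rho'_s+s^{-\frac\gamma\alpha}D(s)\Big\}\dd s .$$
The contribution of the first term tends to zero as $m,l\to\infty$, by \eqref{conv} for two independent copies. Hence the bounded function $\limsup D$ satisfies the homogeneous inequality. Since $1+\gamma<\alpha$, it vanishes on successive short intervals. So $\rho^m_t$ converges to some $\rho_t$, and every solution has the marginals $\rho_t$. It also follows that the drifts $\int K^m(t,\cdot,y)\rho_t^m(\dd y)$ converge to $\int K(t,\cdot,y)\rho_t(\dd y)$ in $L^1_{loc}$ for a.e.\ $t$.

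(c) \emph{Existence.} In either case, let $X^m$ be the approximating solution, $\beta^m$ its drift, and $\beta$ the limit drift. By \eqref{ui}, the processes $\int_0^\cdot\beta^m_s(X^m_s)\dd s$ are tight in $C([0,T])$. Take a weak limit jointly with the initial value and the noise. The limit noise is a L\'evy process for the filtration generated by the limit. By (b), the marginals of the limit process satisfy \eqref{ui}, and hence \eqref{conv}. We may therefore replace $\beta^m$ and $\beta$ by a fixed continuous $\beta^l$, with an error that is uniformly small for large $m,l$. Letting $m\to\infty$ and then $l\to\infty$ shows that the limit solves the equation with drift $\beta$.
\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

We begin with Theorem \ref{T2}, on which the other two rest. Let $\psi(a)=e^a-1-a\ge0$. Comparing both sides at $0$ and at $\pm\infty$ shows that
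\begin{equation}\label{psi}
\frac{a^2}{1+|a|}\le C\psi(a),\qquad a\in\R.
\end{equation}
For a function $G$ on $\R^d$, set
$$\Gamma(G)(y)=\int\psi\big(G(y+z)-G(y)\big)\,\nu(z)\,\dd z .$$

\begin{lem}\label{L1}
Let $b$ be as in Theorem \ref{T2}, let $0\le s<\theta\le T$, and put $\tau=\theta-s$. Suppose that $G$ is bounded and satisfies
\begin{equation}\label{har}
|G(y)-G(y')|\le C_0\log\big(e+\tau^{-\frac1\alpha}|y-y'|\big),\qquad y,y'\in\R^d.
\end{equation}
Then
$$|\nabla P_{s,\theta}G|^2\le C(1+C_0)\,\tau^{1-\frac2\alpha}\,P_{s,\theta}\Gamma(G).$$
\end{lem}

\begin{proof}
Fix $x$, and write $\omega(y)=p(\tau,x-y)$ and $D=G(y')-G(y)$. Since $\int\nabla_xp^b(s,x;\theta,y)\dd y=0$, we may subtract from $G$ its average against $\omega$. The gradient estimate in \eqref{hk} then gives
$$|\nabla P_{s,\theta}G(x)|\le C\tau^{-\frac1\alpha}\iint|D|\,\omega(y)\omega(y')\,\dd y\,\dd y' .$$
By \eqref{har} and scaling, $\iint(1+|D|)\,\omega(y)\omega(y')\dd y\dd y'\le C(1+C_0)$. So the Cauchy--Schwarz inequality yields
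$$|\nabla P_{s,\theta}G(x)|^2\le C(1+C_0)\,\tau^{-\frac2\alpha}\iint\frac{D^2}{1+|D|}\,\omega(y)\omega(y')\,\dd y\,\dd y' .$$
By \eqref{3P} and \eqref{free},
$$\omega(y)\omega(y')\le Cp(2\tau,y'-y)\big(\omega(y)+\omega(y')\big)\le C\tau\,\nu(y'-y)\big(\omega(y)+\omega(y')\big).$$
The function $D^2/(1+|D|)$ is symmetric in $y,y'$. Hence, by \eqref{psi}, the last double integral is at most $C\tau\int\omega(y)\Gamma(G)(y)\dd y$. The lower bound in \eqref{hk} gives $\omega\le Cp^b(s,x;\theta,\cdot)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $Q_{s,t}=P_{s,t}^{\otimes k}$ and $\cL_s=\sum_{i=1}^k(L_{x_i}+b_s(x_i)\cdot\nabla_i)$. Fix $\varphi\in C_b^\infty((\R^d)^k)$ and define
$$F_\theta=\log Q_{\theta,t}e^\varphi,\qquad V_s=Q_{s,\theta(s)}F_{\theta(s)},\qquad\theta(s)=\frac{s+t}2 .$$
Since $b$ is regular, $F$ and $V$ are $C^1$ in time and $C_b^\infty$ in space. We have $V_t=\varphi$, and $V_r\le\log Q_{r,t}e^\varphi$ by Jensen's inequality.

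Let $\Gamma_i$ denote $\Gamma$ acting in the $i$-th variable. From $(\partial_\theta+\cL_\theta)e^{F_\theta}=0$ we get $(\partial_\theta+\cL_\theta)F_\theta=-\sum_i\Gamma_i(F_\theta)$. Therefore
\begin{equation}\label{diss}
(\partial_s+\cL_s)V_s=-\frac12\sum_{i=1}^kQ_{s,\theta}\Gamma_i(F_\theta),\qquad\theta=\theta(s).
\end{equation}
Put $\tau=\theta-s=t-\theta$. By \eqref{hk} and \eqref{free},
$$p^b(\theta,y;t,z)\le C\big(1+\tau^{-\frac1\alpha}|y-y'|\big)^{d+\alpha}\,p^b(\theta,y';t,z).$$
Changing one variable changes only one factor of the kernel of $Q_{\theta,t}$. So, as a function of any one variable, $F_\theta$ satisfies \eqref{har} with a constant $C_0$ independent of $k$, of $\varphi$ and of the other variables.

Apply Lemma \ref{L1} in the $i$-th variable and Jensen's inequality in the others. This gives
$$|\nabla_iV_s|^2\le C\tau^{1-\frac2\alpha}\,Q_{s,\theta}\Gamma_i(F_\theta).$$
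Summing over $i$ and using \eqref{diss}, we obtain for some $c=c(d,\alpha,\gamma,\kappa,T)>0$
$$(\partial_s+\cL_s)V_s\le-c\,(t-s)^{\frac2\alpha-1}\sum_{i=1}^k|\nabla_iV_s|^2 .$$
Now It\^o's formula, conditioning on $X_s$, and Young's inequality give
\begin{align*}
\E\varphi(X_t)-\E V_r(X_r)&=\int_r^t\E\Big[(\partial_s+\cL_s)V_s(X_s)+\sum_{i=1}^k\big(B^i_s-b_s(X^i_s)\big)\cdot\nabla_iV_s(X_s)\Big]\dd s\\
&\le\frac1{4c}\int_r^t(t-s)^{1-\frac2\alpha}\,\cE_k(s)\,\dd s .
\end{align*}
Recall the variational formula $H(\mu|\eta)=\sup_\varphi\{\int\varphi\,\dd\mu-\log\int e^\varphi\dd\eta\}$, in which one may take either bounded Borel or $C_b^\infty$ functions. It yields
$$\E V_r(X_r)\le\E\log Q_{r,t}e^\varphi(X_r)\le H(\Law(X_r)|\eta)+\log\int e^\varphi\,\dd(\eta Q_{r,t}).$$
Adding the last two displays and taking the supremum over $\varphi$ proves \eqref{ent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
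By Proposition \ref{P2} and the lower semicontinuity of relative entropy, we may assume that $K$ and $h$ belong to $C_b^\infty$, provided that our constants depend only on $d,\alpha,\gamma,\kappa,T$. The particles are then exchangeable. The drift $b$ in \eqref{MV} is regular, and $|b_t|\in\MM_\gamma(\kappa)$ by Jensen's inequality. Moreover $\rho_t=\rho_0P_{0,t}$.

Let $B^i$ be the drift in \eqref{PS}, and let $\cE_k$ be given by \eqref{Ek} for the first $k$ particles. Write $\|\cdot\|$ for the norm of $L^2(\PP)$. At a fixed time $t$, put
$$\xi_j=K(t,X^1_t,X^j_t)-b_t(X^1_t)\quad(j\ge2),\qquad A_l=\E[\xi_N\,|\,X^1_t,\dots,X^l_t]\quad(1\le l<N).$$
By exchangeability, $\xi_N$ may be replaced here by any $\xi_j$ with $j>l$. Since $(A_l)$ is a martingale, $\|A_l\|$ is nondecreasing in $l$. Define
$$f(t)=\|\xi_2\|,\qquad a(t)=\max_{1\le m\le N/2}\frac{N^2}m\|A_m\|^2,\qquad e(t)=\max_{1\le k\le N}\frac{N^2}{k^2}\,\cE_k(t).$$
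These functions are bounded, since $K$ is. We shall derive a closed inequality for $e$.

(a) \emph{We claim that $f(t)\le Ct^{-\gamma/\alpha}$.} By \eqref{hk} and \eqref{mor}, $|b_t|\le h*\rho_t\le Ct^{-\gamma/\alpha}$. So it suffices to bound $w(t)=\|h(U_t)\|$, where $U=X^1-X^2$. The noise of $U$ has generator $2L$, and its drift satisfies $\|B^1_s-B^2_s\|\le2w(s)$.

Let $u_s=P_{2(t-s)}h^2$ and $y(s)=\E u_s(U_s)$. By \eqref{free} and \eqref{mor},
$$|\nabla u_s|\le C(t-s)^{-\frac1\alpha}u_s\le C(t-s)^{-\frac{1+\gamma}\alpha}\sqrt{u_s}.$$
Hence It\^o's formula gives $y'(s)\le C(t-s)^{-(1+\gamma)/\alpha}w(s)\sqrt{y(s)}$. Since $y(t)=w(t)^2$ and $y(0)\le Ct^{-2\gamma/\alpha}$, it follows that
$$w(t)\le Ct^{-\frac\gamma\alpha}+C\int_0^t(t-s)^{-\frac{1+\gamma}\alpha}w(s)\,\dd s .$$
The claim follows from \eqref{Gr}.

(b) \emph{We claim that $e\le C(f^2+a)$.} The variables $\xi_j-A_{j-1}$, $j\ge2$, are martingale differences of norm at most $f$. Hence
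\begin{equation}\label{mart}
\Big\|\sum_{j=2}^{l+1}\xi_j\Big\|\le\sqrt l\,f+l\,\|A_l\|,\qquad 1\le l<N .
\end{equation}
For $k\le N/2$ we have
$$\E[B^1_t-b_t(X^1_t)\,|\,X^1_t,\dots,X^k_t]=\frac1{N-1}\Big\{\sum_{j=2}^k\xi_j+(N-k)A_k\Big\}.$$
By \eqref{mart}, its norm is at most $\sqrt k\,f/(N-1)+\|A_k\|$. By exchangeability, $\cE_k$ is $k$ times the square of this norm. Thus $N^2\cE_k/k^2\le8f^2+2a$.

For $k>N/2$, let $m=\lfloor N/2\rfloor$ and split $\{2,\dots,N\}$ into at most two groups of size at most $m$. By \eqref{mart} and exchangeability,
$$\|B^1_t-b_t(X^1_t)\|\le\frac{2(\sqrt m\,f+m\|A_m\|)}{N-1}.$$
Since $\cE_k\le k\|B^1_t-b_t(X^1_t)\|^2$, we get $N^2\cE_k/k^2\le32f^2+8a$.

(c) \emph{Estimate of $a$.} Fix $t\in(0,T]$ and $1\le m\le N/2$, and let $n=2m$. Put $r_{-1}=0$ and $r_j=(1-2^{-j})t$ for $j\ge0$. We compare $\pi=\mu^{N,n}_t$ with the measures
$$\pi^{-1}=\rho_t^{\otimes n},\qquad\pi^j=\mu^{N,n}_{r_j}P_{r_j,t}^{\otimes n}\quad(j\ge0).$$
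Thus under $\pi^j$ the particles stop interacting at time $r_j$. Theorem \ref{T2} gives
\begin{equation}\label{Hj}
H(\pi|\pi^j)\le C\frac{m^2}{N^2}\big\{c_01_{\{j=-1\}}+J_j\big\},\qquad J_j=\int_{r_j}^t(t-s)^{1-\frac2\alpha}e(s)\,\dd s .
\end{equation}

For $m\le l<n$, let $q_l(\cdot|x)$ and $q^j_l(\cdot|x)$ be the conditional densities of the $(l+1)$-th coordinate given the first $l$ coordinates $x=(x_1,\dots,x_l)$, under $\pi$ and $\pi^j$ respectively. Note that $q_l^{-1}=\rho_t$. Since $\pi^j$ is a mixture of product measures, $q^j_l(\cdot|x)$ is a mixture over $z$ of the densities $p^b(r_j,z;t,\cdot)$. So by \eqref{hk} and \eqref{mor},
\begin{equation}\label{smooth}
\int|K(t,x_1,y)|^2\,q^j_l(y|x)\,\dd y\le C(2^{-j}t)^{-\frac{2\gamma}\alpha}\qquad\text{for all }x .
\end{equation}

Let $\delta^j_l(x)$ be the $L^2(\dd y)$-distance between $\sqrt{q_l(\cdot|x)}$ and $\sqrt{q^j_l(\cdot|x)}$. Its square is at most $H(q_l(\cdot|x)|q^j_l(\cdot|x))$. The chain rule for relative entropy therefore gives
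\begin{equation}\label{chain}
\sum_{l=m}^{n-1}\int(\delta^j_l)^2\,\dd\pi\le H(\pi|\pi^j).
\end{equation}
We have $A_l=\int K(t,x_1,y)(q_l-q_l^{-1})(y|x)\dd y$, evaluated at $x=(X^1_t,\dots,X^l_t)$. Since $K$ is bounded and $H(\pi|\pi^j)\to0$ as $j\to\infty$,
$$A_l=\sum_{j\ge0}\int K(t,x_1,y)\,(q^j_l-q^{j-1}_l)(y|x)\,\dd y\qquad\text{in }L^2(\pi).$$
Write $q-q'=(\sqrt q-\sqrt{q'})(\sqrt q+\sqrt{q'})$. By the Cauchy--Schwarz inequality and \eqref{smooth}, the $j$-th term has modulus at most $C(2^{-j}t)^{-\gamma/\alpha}(\delta^j_l+\delta^{j-1}_l)$.

Now take the $L^2$-norm with respect to $\pi$ and the uniform measure on $l\in\{m,\dots,n-1\}$. Since $\|A_l\|\ge\|A_m\|$ for these $l$, \eqref{chain} yields
$$\|A_m\|\le\frac C{\sqrt m}\sum_{j\ge-1}(2^{-j}t)^{-\frac\gamma\alpha}\,H(\pi|\pi^j)^{\frac12}.$$
Let $\gamma'=(\gamma+\alpha-1)/2\in(\gamma,\alpha-1)$. By \eqref{Hj} and the Cauchy--Schwarz inequality in $j$,
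$$\frac{N^2}m\|A_m\|^2\le Cc_0t^{-\frac{2\gamma}\alpha}+C\sum_{j\ge-1}(2^{-j}t)^{-\frac{2\gamma'}\alpha}J_j .$$
For $s<t$, the sum of $(2^{-j}t)^{-2\gamma'/\alpha}$ over those $j$ with $r_j\le s$ is at most $C(t-s)^{-2\gamma'/\alpha}$. Consequently,
\begin{equation}\label{aest}
a(t)\le Cc_0t^{-\frac{2\gamma}\alpha}+C\int_0^t(t-s)^{1-\frac{2(1+\gamma')}\alpha}e(s)\,\dd s .
\end{equation}

(d) \emph{Conclusion.} Combining (a), (b) and \eqref{aest},
$$e(t)\le C(1+c_0)t^{-\frac{2\gamma}\alpha}+C\int_0^t(t-s)^{1-\frac{2(1+\gamma')}\alpha}e(s)\,\dd s .$$
Both $2\gamma/\alpha$ and $2(1+\gamma')/\alpha-1$ lie in $[0,1)$. So \eqref{Gr} gives $e(t)\le C(1+c_0)t^{-2\gamma/\alpha}$. Applying Theorem \ref{T2} once more, with $r=0$ and $\eta=\rho_0^{\otimes k}$, we obtain
$$H(\mu^{N,k}_t|\rho_t^{\otimes k})\le\frac{k^2}{N^2}\Big\{c_0+C(1+c_0)\int_0^t(t-s)^{1-\frac2\alpha}s^{-\frac{2\gamma}\alpha}\dd s\Big\}.$$
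The integral equals $Ct^{2(\alpha-1-\gamma)/\alpha}$, so \eqref{main} holds. The total variation bound follows from Pinsker's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Here $\rho_t=\rho_0P_t$ and $b=0$, because the first coordinate under $\rho_0P_t$ is uniform modulo $2\pi$. Let $\vartheta^j$ be the first coordinate of $X^j$, and let $g(s)=\E\cos(\vartheta^1_s-\vartheta^2_s)$. By It\^o's formula and exchangeability,
\begin{equation}\label{cov}
g'(s)=-2g(s)+2\E|B^1_s|^2,\qquad g(0)=0 .
\end{equation}

Under $\rho_s^{\otimes N}$, the law of $\sqrt N|B^1|$ does not depend on $s$, and it converges to that of the modulus of a nondegenerate Gaussian variable. By Theorem \ref{T1}, $H(\mu^{N,N}_s|\rho_s^{\otimes N})\le C$ for $s\le t$. Recall that $\mu(S)\log(1/\eta(S))\le H(\mu|\eta)+\log2$ for every event $S$. Hence there are $\varepsilon\in(0,1)$ and $N_0$ such that
$$\PP(\sqrt N|B^1_s|\le\varepsilon)\le\tfrac12,\qquad s\le t,\ N\ge N_0 .$$
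Then \eqref{cov} gives $g(t)\ge c_1/N$, where $c_1=\varepsilon^2(1-e^{-2t})/2$.

Let $W=k^{-1}|\sum_{j\le k}e^{\mathrm i\vartheta^j}|^2-1$. Under $\mu^{N,k}_t$ its mean is $(k-1)g(t)\ge\delta$, where $\delta=c_1(k-1)/N\le1$. Under $\rho_t^{\otimes k}$ its mean is zero, and Hoeffding's inequality gives $\rho_t^{\otimes k}(W+1\ge r)\le4e^{-r/4}$. So there is an absolute constant $c_2\ge4$ such that
$$\log\int e^{\lambda W}\dd\rho_t^{\otimes k}\le c_2\lambda^2,\qquad0\le\lambda\le\tfrac18 .$$
The variational formula with $\varphi=\lambda W$ and $\lambda=\delta/(2c_2)$ yields $H(\mu^{N,k}_t|\rho_t^{\otimes k})\ge\delta^2/(4c_2)$. Since $k-1\ge k/2$, the proof is complete.
\end{proof}

\section{Some examples}

\paragraph{Example 4.1.} Every bounded Borel kernel satisfies \eqref{H} with $\gamma=0$. One such kernel is $K(x,y)=(y-x)1_{\{|x-y|\le1\}}$, which appears in bounded confidence models. Another is the rank-based kernel $K(x,y)=1_{\{y\le x\}}$ on $\R$. For the latter, $u(t,x)=\rho_t((-\infty,x])$ solves the fractal Burgers equation $\partial_tu+u\partial_xu=Lu$. In both cases \eqref{main} holds.

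\paragraph{Example 4.2.} Let $d\ge2$, $\chi\in\R$ and
$$K(x,y)=-\chi\,\frac{x-y}{|x-y|^{1+\gamma}},\qquad0\le\gamma<\alpha-1 .$$
Since $2\gamma<d$, the function $|\chi||x|^{-\gamma}$ belongs to $\MM_\gamma(\kappa)$ for some $\kappa$. For $\chi>0$, \eqref{MV} is the fractional Keller--Segel equation in the diffusion dominated regime, studied for $d=2$ in \cite{Sa}. Theorem \ref{T1} gives the rate $k/N$ in total variation throughout this regime. It does so without a cut-off, for every $\chi$, and for every initial law.

\paragraph{Example 4.3.} Let $|K(t,x,y)|\le h(x-y)$ with $h\in L^p(\R^d)+L^\infty(\R^d)$, where $p\ge2$ and $p>d/(\alpha-1)$. By H\"older's inequality, \eqref{H} holds with $\gamma=d/p$, so Theorem \ref{T1} applies. For $d\ge2$ the restriction $p\ge2$ is automatic, and the whole subcritical Lebesgue range is covered. The endpoint $\gamma=\alpha-1$ and the range $\alpha\le1$ are not reached by our argument, because the time integrals in \eqref{aest} and \eqref{ent} then diverge.

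\end{document}
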